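# Localization and two-sided ideals for quantized quiver varieties with loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsvelikhovskiy determined when localization holds for the quantized quiver variety of the ℓ-loop quiver in dimension 2 with framing 1. We solve this problem for every dimension and framing and, under a nondegeneracy condition, for all quivers with a loop at each vertex. We give necessary and sufficient conditions for abelian localization, finite global dimension, exactness of global sections, and invertibility of translation functors. When every vertex has at least two loops, we also determine the lattice of two-sided ideals.

## 1. Introduction

### 1.1. Bouquet quivers

Let $G=GL_n$ act on $R=\mathfrak{gl}_n^{\oplus\ell}\oplus\operatorname{Hom}(\mathbb C^n,\mathbb C^r)$. For $c\in\mathbb C$ put
$$\mathcal A_c(n,\ell,r)=\big(D(R)/D(R)\{\xi_R-c\operatorname{tr}\xi:\xi\in\mathfrak g\}\big)^G .$$
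For $\theta\neq0$, this is the algebra of global sections of a quantization of the Nakajima variety $X^\theta$. *Abelian localization* holds if the global sections functor $\Gamma$ is an equivalence from coherent modules to finitely generated modules. *Derived localization* is defined in the same way for bounded derived categories.

To my knowledge, the best previous results are these.

- For $\ell=1$, Losev [L1] found the exact loci of abelian and derived localization. This extends the case $r=1$ of Gordon–Stafford [GS] and Kashiwara–Rouquier [KR].
- For $\ell\ge2$, $n=2$, $r=1$, Tsvelikhovskiy [T, Theorems 5.2, 7.4, 7.6] showed that the global dimension is infinite for $c\in\big(\mathbb Z\cap(-\ell,\ell-1)\big)\cup\{-\frac12\}$, and that otherwise abelian localization holds for a suitable $\theta$. He also gave a sufficient condition for simplicity [T, Theorem 5.1].
- For general $n$, abelian localization was known for sufficiently large parameters, with no explicit bound [BPW]. McGerty and Nevins [MN2] gave a sufficient condition for exactness of $\Gamma$; see [T, Proposition 7.2].
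- Bezrukavnikov and Losev [BL, §9], [L2, §1.3] conjectured descriptions of the localization loci by hyperplanes. Losev [L2] proved them for finite and affine type A quivers. His proof uses a torus action with finitely many fixed points, which is already missing for $n=4$, $\ell=2$ [T, §2].

We extend the localization and homological dimension theorems of [T] to all $n$ and $r$, in sharp form. Let $m$ be the denominator of $c$, with $m=\infty$ if $c\notin\mathbb Q$. Put $b_k=(\ell-1)(n-k)$. If $m\le n$, put $m'=m\lfloor n/m\rfloor$.

**Theorem A.** *Let $n,\ell\ge2$ and $r\ge1$.*

1. *$\mathcal A_c(n,\ell,r)$ has infinite global dimension if and only if $m\le n$ and $-r-b_m<c<b_m$.*
2. *For $\theta>0$, abelian localization holds if and only if $m>n$ or $c\ge b_m$. For $\theta<0$, it holds if and only if $m>n$ or $c\le-r-b_m$.*
3. *For $\theta>0$, $\Gamma$ is exact if and only if $m>n$ or $c>-r-b_{m'}$. For $\theta<0$, it is exact if and only if $m>n$ or $c<b_{m'}$.*
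4. *Let $K(c)$ be the set of $k\in\{1,\dots,n\}$ such that $kc\in\mathbb Z$ and either $c\ge b_k$ or $c\le-r-b_k$. The prime ideals of $\mathcal A_c(n,\ell,r)$ are in bijection with the subsets of $K(c)$, except that subsets with largest element $n-1$ are omitted when $r=1$ and $c\in\mathbb Z$. The algebra is simple if and only if $K(c)=\varnothing$.*

For example, when $(n,\ell,r)=(3,2,1)$ the global dimension is infinite exactly for
$$c\in\{-2,-1,0,1\}\cup\{-\tfrac32,-\tfrac12,\tfrac12\}\cup\{-\tfrac23,-\tfrac13\}.$$
In part 3 the new direction is necessity, which was suggested in [L2, §1.4]. The theorem also holds for the traceless version $\overline{\mathcal A}_c$ used in [T]. We do not treat the other topic of [T], homomorphisms between standard objects of category $\mathcal O$.

### 1.2. Quivers with a loop at every vertex

Let $Q$ be a quiver with vertex set $Q_0$ and at least one loop at every vertex. Fix $v\in\mathbb Z_{>0}^{Q_0}$ and $w\in\mathbb Z_{\ge0}^{Q_0}$. Form $\tilde Q$ by adding a vertex $\infty$ and $w_i$ arrows $i\to\infty$. Let $R$ be the space of representations of $\tilde Q$ of dimension $\tilde v=(v,1)$, and let $G=\prod_iGL_{v_i}$. Choosing one loop at each vertex gives a decomposition
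$$R=\mathfrak g\oplus R'.$$

Let $(\ ,\ )$ be the symmetrized Euler form of $\tilde Q$. For $0<\alpha\le v$ put
$$s_\alpha=s_{-\alpha}=-(\alpha,\tilde v-\alpha).$$
We assume
$$s_\alpha\ge2\quad\text{for all }0<\alpha\le v.\tag{H}$$
This ensures that a general point of the zero fibre of the moment map is a simple representation.

Let $\Delta^+$ be the set of $0<\alpha\le v$ such that both $\alpha$ and $\tilde v-\alpha$ have connected support in $\tilde Q$. Put $\Delta=\Delta^+\cup-\Delta^+$. Call $\theta\in\mathbb Z^{Q_0}$ *generic* if $\theta\cdot\alpha\ne0$ for all $0<\alpha\le v$ with connected support.

For $\lambda\in\mathbb C^{Q_0}$, let $A_\lambda$ be the quantum Hamiltonian reduction for the symmetrized moment map. Let $B_{\lambda'\lambda}$ be the translation bimodules. Both are defined in §2. Put
$$\Sigma(\lambda)=\{\alpha\in\Delta:\lambda\cdot\alpha\in\tfrac12s_\alpha+\mathbb Z_{\ge0}\},$$
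$$\Sigma_\theta(\lambda)=\{\alpha\in\Delta:\lambda\cdot\alpha\in\tfrac12s_\alpha+\mathbb Z,\ \theta\cdot\alpha>0\}.$$

**Theorem B.** *Assume* (H), *and let $\theta$ be generic.*

1. *For $\lambda'\in\lambda+\mathbb Z^{Q_0}$, we have $B_{\lambda\lambda'}B_{\lambda'\lambda}=A_\lambda$ if and only if $\Sigma(\lambda)\subset\Sigma(\lambda')$. Hence the translation Morita context is an equivalence if and only if $\Sigma(\lambda)=\Sigma(\lambda')$.*
2. *$\Gamma$ is exact for $(\lambda,\theta)$ if and only if $\Sigma(\lambda)\subset\Sigma_\theta(\lambda)$.*
3. *Abelian localization holds for $(\lambda,\theta)$ if and only if $\Sigma(\lambda)=\Sigma_\theta(\lambda)$.*
4. *$A_\lambda$ has infinite global dimension (equivalently, derived localization fails) if and only if $\lambda$ lies on one of the hyperplanes*
$$\lambda\cdot\alpha=j-\tfrac12s_\alpha,\qquad \alpha\in\Delta^+,\quad j=1,\dots,s_\alpha-1.$$

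This has the form predicted in [L2]. For the one-loop quiver with $r\ge2$, it gives a new proof of Losev's localization theorem.

Let $T\subset G$ be the diagonal torus and $W$ the Weyl group. Let $\mathsf H_\lambda$ be the quantum Hamiltonian reduction of $D(R')$ by $T$, a hypertoric algebra.

**Theorem C.** *Suppose every vertex of $Q$ has at least two loops. Then the lattice of two-sided ideals of $A_\lambda$ is isomorphic to the lattice of $W$-stable two-sided ideals of $\mathsf H_\lambda$, compatibly with products.*

### 1.3. Method

We reduce translation for $G$ to translation for the centres of its Levi subgroups (Proposition 4.1). The main tool is Lemma 3.1. It says that in a weakly equivariant $D(\mathfrak{sl}_n)$-module with finite multiplicities, the multiplicity of a representation is proportional to its dimension. For cuspidal modules this is a formula of Calaque, Enriquez and Etingof [CEE, §9]; see also [EKLS]. We prove it in general by a trace argument.

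The use of translation bimodules comes from [GS, BPW, BL], and passing to slices follows [L1, T]. The torus case is essentially due to Musson–Van den Bergh [MV] and Bellamy–Kuwabara [BK].

## 2. Conventions and quoted results

Let $G$ be a product of general linear groups, possibly a torus. Let $R$ be a representation and $D=D(R)$. If $\xi\in\mathfrak g$ acts on coordinate functions by $\xi x_j=\sum_i\xi_{ij}x_i$, put
$$\Phi(\xi)=\tfrac12\sum_{i,j}\xi_{ij}(x_i\partial_j+\partial_jx_i).$$
For a character $\lambda$ of $\mathfrak g$, write $\mathfrak g_\lambda=\{\Phi(\xi)-\lambda(\xi)\}$. Let $\mathcal C_\lambda(G,R)$ be the category of $D$-modules on which $\Phi-\lambda$ integrates to a rational $G$-action.

Throughout, $\lambda'=\lambda+\chi$, where $\chi$ is a character of $G$. For $M\in\mathcal C_\lambda$, let $M_{\lambda'}$ be the subspace killed by $\mathfrak g_{\lambda'}$, that is, the space of $\chi$-semi-invariants. The functor $M\mapsto M_{\lambda'}$ is exact and is represented by $P_{\lambda'}=D/D\mathfrak g_{\lambda'}$. Put
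$$A_\lambda=(P_\lambda)_\lambda,\qquad B_{\lambda'\lambda}=(P_\lambda)_{\lambda'}.$$
Multiplication in $D$ induces products $B_{\lambda''\lambda'}\otimes B_{\lambda'\lambda}\to B_{\lambda''\lambda}$. The functor $M\mapsto M_{\lambda'}$ identifies $A_{\lambda'}$-mod with the quotient, by its kernel, of the category of finitely generated objects of $\mathcal C_\lambda$.

Write $\lambda\Rightarrow\lambda'$ if $M_\lambda\ne0$ implies $M_{\lambda'}\neq0$ for all $M\in\mathcal C_\lambda(G,R)$. It suffices to test cyclic modules. The module
$$M^{u}=P_\lambda/DB_{\lambda'\lambda}$$
satisfies $M^u_{\lambda'}=0$ and $M^u_\lambda=A_\lambda/B_{\lambda\lambda'}B_{\lambda'\lambda}$. Every map $P_\lambda\to M$ with $M_{\lambda'}=0$ factors through it. Therefore
$$\lambda\Rightarrow\lambda'\quad\text{if and only if}\quad B_{\lambda\lambda'}B_{\lambda'\lambda}=A_\lambda.\tag{2.1}$$

Now return to §1.2, with moment map $\mu:T^*R\to\mathfrak g^*$. Put
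$$X_0=\mu^{-1}(0)/\!/G,\qquad X^\theta=\operatorname{Proj}\bigoplus_{j\ge0}\mathbb C[\mu^{-1}(0)]^{j\theta},$$
where a superscript denotes a weight space. Let $\mathcal A^\theta_\lambda$ be the quantization of $X^\theta$.

By (H), $\tilde v$ lies in the fundamental region, so it is a root. Put $\mathsf p(\beta)=1-\frac12(\beta,\beta)$. For any decomposition $\tilde v=\beta_1+\dots+\beta_t$ into $t\ge2$ nonzero dimension vectors, (H) gives
$$\mathsf p(\tilde v)-\sum_j\mathsf p(\beta_j)=1-t-\tfrac12\sum_j(\beta_j,\tilde v-\beta_j)\ge1.$$
So the following results apply.

**(F1)** [CB1, Theorem 1.2], [CB2], [BL, §2]. The scheme $\mu^{-1}(0)$ is a reduced irreducible complete intersection, $X_0$ is normal, and $X^\theta\to X_0$ is a symplectic resolution. The group $G$ acts freely on the semistable locus. Moreover $\operatorname{gr}P_\lambda=\mathbb C[\mu^{-1}(0)]$ and $\Gamma(\mathcal A^\theta_\lambda)=A_\lambda$. In particular, the translation bimodules are finitely generated on each side, and products of nonzero elements are nonzero.

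**(F2)** [BPW, §5.5], [BL, §2]. The category $\operatorname{Coh}\mathcal A_\lambda^\theta$ is the quotient of the category of finitely generated objects of $\mathcal C_\lambda$ by those with $\theta$-unstable singular support. The image of $P_\lambda$ is $\mathcal A^\theta_\lambda$.

**(F3)** [MN1, Theorem 1.1]. Derived localization holds for $(\lambda,\theta)$ if and only if $A_\lambda$ has finite global dimension.

## 3. Two lemmas on the adjoint representation

Let $G$ be a product of general linear groups, with centre $Z$. Put $\mathfrak s=[\mathfrak g,\mathfrak g]$. A *multiplicity-finite* module is a $D(\mathfrak s)$-module with a compatible rational $G$-action in which every irreducible representation has finite multiplicity. No relation with the moment map is imposed.

**Lemma 3.1.** *Let $N$ be multiplicity-finite. For an irreducible $G$-module $U$, the ratio $[N:U]/\dim U$ depends only on the character by which $Z$ acts on $U$.*

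*Proof.* Let $dg$ be the Haar probability measure on a maximal compact subgroup of $G$. View $F\in\mathbb C[G]\otimes D(\mathfrak s)$ as a function $G\to D(\mathfrak s)$. The operator $\int F(g)\circ g\,dg$ on $N$ kills all but finitely many isotypic components, so it has finite rank. Let $\tau(F)$ be its trace.

For $b\in\mathbb C[G]\otimes D(\mathfrak s)$ put $b^\natural(g)=g\cdot b(g)$, using the action of $G$ on $D(\mathfrak s)$. Then
$$\tau(bF)=\tau(Fb^\natural).\tag{3.1}$$
For constant $b$, this is cyclicity of the trace. For $b=f\otimes b_0$, apply the constant case to $b_0$ and $fF$.

For $u\in\mathfrak s$, let $x_u$ be the linear function $\operatorname{tr}(u\,\cdot)$, and let $\partial_u$ be the directional derivative. Let $\bar g\in\mathfrak s$ be the traceless part of $g$, taken in each factor. Since $g$ commutes with $\bar g$, the function $b(g)=x_{\bar g}$ satisfies $b^\natural=b$. Taking $F=f\otimes\partial_u$ in (3.1) gives
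$$\tau\big(f(g)\operatorname{tr}(u\bar g)\big)=0\qquad(f\in\mathbb C[G],\ u\in\mathfrak s).$$
The functions $\operatorname{tr}(u\bar g)$ generate the ideal of $Z$ in $\mathbb C[G]$. So for $f\in\mathbb C[G]$, the number $\tau(f)$ depends only on $f|_Z$.

Let $f$ be the character of $U^*$ divided by $\dim U$. Then $\tau(f)=[N:U]/\dim U$, while $f|_Z$ is the inverse of the central character of $U$. ∎

We use the following source of such modules. If $D$ is the Weyl algebra of a representation of $G$, each isotypic component of $D$ is a finitely generated right $D^G$-module. So if $J\subset D^G$ is an ideal of finite codimension, then $D/DJ$ has finite multiplicities. Its space of invariants is $D^G/J$.

**Lemma 3.2.** *Let $k\ge2$, $q\in\{1,2\}$ and $G=GL_k$. Let $X_1$ denote the first matrix in $\mathfrak{sl}_k^{\oplus q}$. Let $J\subset D(\mathfrak{sl}_k^{\oplus q})^G$ be a two-sided ideal containing a power of each function $\operatorname{tr}X_1^j$, $2\le j\le k$. Then:*

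(a) *$J$ has finite codimension.*

(b) *If $q=2$, then $J$ is the unit ideal.*

*Proof.* (a) Write points of the symplectic space $\mathsf E=\mathfrak{sl}_k^{\oplus2q}$ as $(X_1,Y_1,\dots,X_q,Y_q)$. Its moment map is $\nu=\sum[X_i,Y_i]$. For the Bernstein filtration, $\operatorname{gr}J$ is a Poisson ideal of $\mathbb C[\mathsf E]^G$. Its zero set $\mathcal Z\subset\mathsf E$ is therefore preserved by the local Hamiltonian flows of invariant polynomials. In particular, it is stable under $Sp_{2q}$. Since $X_1$ is nilpotent on $\mathcal Z$, so are all the $X_i$ and $Y_i$.

It suffices to show that any $y\in\mathcal Z$ with closed orbit is zero. Such a $y$ makes $\mathbb C^k$ a semisimple module $\bigoplus_{j=1}^tU_j^{\oplus n_j}$ over the free algebra, with the $U_j$ simple and pairwise nonisomorphic. Let $H=G_y$ and
$$\mathcal F=\mathsf E^H\cap\nu^{-1}(\nu(y)).$$
By Schur's lemma, $\nu:\mathsf E^H\to\bigoplus_j\mathfrak{sl}(U_j)$ is a submersion at $y$. So $\mathcal F$ is smooth at $y$, with tangent space $((\mathfrak gy)^\perp)^H$.

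By Luna's slice theorem, the differentials of invariants at $y$ span $((\mathsf E/\mathfrak gy)^*)^H$. Their Hamiltonian vector fields therefore span $T_y\mathcal F$. Their flows preserve $\mathcal F$. Hence $\mathcal Z$ contains an analytic neighbourhood of $y$ in $\mathcal F$.

If $t\ge2$, add to $X_1$ small scalars on the isotypic summands, not all zero and with total trace zero. This stays in $\mathcal F$ and destroys nilpotence. So $t=1$. Put $d=\dim U_1$. Then $\mathsf E^H=\mathfrak{sl}_d^{\oplus2q}$, and
$$\dim_y\mathcal F=(2q-1)(d^2-1).$$

Suppose $d\ge2$. For a nilpotent orbit $\mathbb O\subset\mathfrak{sl}_d$ and $a\in\mathfrak{sl}_d$, consider
$$\{(X,Y)\in\mathbb O\times\mathfrak{sl}_d:[X,Y]=a\}.$$
Its nonempty fibres over $\mathbb O$ are cosets of centralizers, so its dimension is at most $d^2-1$. The inequality is strict if $a\ne0$. Indeed, we may then assume $\mathbb O\ne0$, so $\mathbb O$ spans $\mathfrak{sl}_d$, and the necessary condition $\operatorname{tr}(aX)=0$ cuts out a proper subvariety of $\mathbb O$.

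If $q=1$, then $\nu(y)\ne0$ because $U_1$ is simple. If $q=2$, the nilpotent pairs $(X_2,Y_2)$ form a set of dimension less than $2(d^2-1)$. In both cases $\dim(\mathcal F\cap\mathcal Z)<\dim_y\mathcal F$, a contradiction. Thus $d=1$ and $y=0$.

(b) Suppose $J$ is proper. Then $N=D/DJ$ is nonzero and has finite multiplicities. Lemma 3.1, applied to the first copy of $\mathfrak{sl}_k$, gives a constant $a$ with $[N:U]\le a\dim U$ for all irreducible $U$.

The image in $N$ of the $j$-th term of the Bernstein filtration involves $O(j^{k-1})$ isomorphism classes of irreducibles. Each has dimension $O(j^{k(k-1)/2})$. So this image has dimension $O(j^{k^2-1})$. This contradicts Bernstein's inequality $\operatorname{GKdim}N\ge2(k^2-1)$. ∎

## 4. Reduction to tori

In this section $G$ is a product of general linear groups, $R'$ is any representation, and $R=\mathfrak g\oplus R'$. We use the same letter for a character and its restrictions.

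For a Levi subgroup $L$, let $\mathfrak l^\circ$ be the set of $x\in\mathfrak l$ such that $\operatorname{ad}x$ is invertible on $\mathfrak g/\mathfrak l$. Put $C=\mathbb C[\mathfrak g]^G$ and $C_L=\mathbb C[\mathfrak l^\circ]^L$. A factorization of a characteristic polynomial into coprime factors decomposes the underlying vector space. This gives the standard facts that $C\to C_L$ is étale and
$$G\times^L\mathfrak l^\circ=\operatorname{Spec}\big(C_L\otimes_C\mathbb C[\mathfrak g]\big).\tag{4.1}$$

For $M\in\mathcal C_\lambda(G,R)$, its pullback $M|_L=\mathbb C[\mathfrak l^\circ]\otimes_{\mathbb C[\mathfrak g]}M$ lies in $\mathcal C_\lambda(L,\mathfrak l\oplus R')$. The parameter does not shift, since adjoint representations have trivial determinant. By (4.1) and Frobenius reciprocity,
$$(M|_L)_{\lambda'}=C_L\otimes_CM_{\lambda'}\quad\text{for every }\lambda'.\tag{4.2}$$

Conversely, let $N\in\mathcal C_\lambda(L,\mathfrak l\oplus R')$. Its restriction to $\mathfrak l^\circ\times R'$ corresponds to a twisted $G$-equivariant $D$-module on $G\times^L(\mathfrak l^\circ\times R')$. Pushing forward along the affine étale map to $R$ gives $M\in\mathcal C_\lambda(G,R)$ with
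$$M_{\lambda'}=C_L\otimes_{\mathbb C[\mathfrak l]^L}N_{\lambda'}\quad\text{for every }\lambda'.\tag{4.3}$$

**Proposition 4.1.** *Suppose $\lambda\Rightarrow\lambda'$ holds for $(Z(L),R')$ for every Levi subgroup $L\subset G$, including $G$. Then $\lambda\Rightarrow\lambda'$ holds for $(G,\mathfrak g\oplus R')$.*

*Proof.* We use induction on $\dim G$. Let $M=M^u$, so that $M_{\lambda'}=0$ and $M_\lambda=A_\lambda/I$, where $I=B_{\lambda\lambda'}B_{\lambda'\lambda}$. Suppose $I\ne A_\lambda$.

Let $L$ be a proper Levi subgroup. By (4.2), $(M|_L)_{\lambda'}=0$. By induction, $C_L\otimes_CM_\lambda=0$. Every noncentral semisimple element lies in $\mathfrak l^\circ$ for its own centralizer $L$. So the $C$-module $M_\lambda$ is supported on the image of the centre $\mathfrak z$ in $\operatorname{Spec}C$.

Consequently every element of $\mathbb C[\mathfrak s]^G$ without constant term is nilpotent in $A_\lambda/I$. Apply Lemma 3.2(a) with $q=1$ to each simple factor of $\mathfrak s$. It shows that the kernel $J$ of $D(\mathfrak s)^G\to A_\lambda/I$ has finite codimension. The submodule $N=D(\mathfrak s)\cdot1\subset M$ is a quotient of $D(\mathfrak s)/D(\mathfrak s)J$, so it is multiplicity-finite.

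Now $M=\sum_UU\cdot N$, where $U$ runs over the finite-dimensional $G$-submodules of $D(\mathfrak z\oplus R')$. Each $U\cdot N$ is a quotient of $U\otimes N$, so it is a multiplicity-finite $D(\mathfrak s)$-module.

The group $Z$ acts trivially on $\mathfrak g$. So $M$, viewed as a $D(R')$-module, lies in $\mathcal C_\lambda(Z,R')$. It has a nonzero $Z$-invariant vector. By the hypothesis for $L=G$, the weight $\chi|_Z$ occurs in $M$, hence in some $U\cdot N$. By Lemma 3.1, the one-dimensional $G$-module $\chi$ also occurs in $U\cdot N$. This contradicts $M_{\lambda'}=0$. ∎

## 5. Proof of Theorem B(1)

### 5.1. Graphs

Return to the quiver setting. Let $L$ be a block-diagonal Levi subgroup with set of blocks $\mathcal B$, so that $Z(L)=(\mathbb C^\times)^{\mathcal B}$. Let $x_e$, $e\in E$, be the matrix coordinates on $R'$. Each has a $Z(L)$-weight $\gamma_e=\epsilon_a-\epsilon_b$, where $a,b\in\mathcal B\cup\{\infty\}$ and $\epsilon_\infty=0$.

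Regard $e$ as an edge joining $a$ and $b$. This defines a graph $\mathcal G_L$ on $\mathcal B\cup\{\infty\}$. For $p\in\mathbb C^E$ put $\gamma(p)=\sum_ep_e\gamma_e$.

For nonempty $S\subset\mathcal B$, let $1_S\in\mathfrak z(\mathfrak l)$ be its indicator vector. Let $\alpha(S)$ be the total dimension vector of its blocks. The *cut edges* of $S$ are those with $\gamma_e(1_S)\ne0$. Counting matrix entries gives
$$\#\{\text{cut edges of }S\}=s_{\alpha(S)},\qquad\lambda(1_S)=\lambda\cdot\alpha(S).\tag{5.1}$$
Here the removed loops cancel the diagonal term of the Euler form. In particular, $\mathcal G_L$ is connected.

Call $S$ a *bond* if both $S$ and its complement in $\mathcal B\cup\{\infty\}$ induce connected subgraphs. In that case $\alpha(S)\in\Delta^+$.

### 5.2. Sufficiency

Assume $\Sigma(\lambda)\subset\Sigma(\lambda')$. By (2.1) and Proposition 4.1, it suffices to prove $\lambda\Rightarrow\lambda'$ for each $(Z(L),R')$.

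Let $M\in\mathcal C_\lambda(Z(L),R')$ and $0\ne u\in M_\lambda$. Put $h_e=x_e\partial_e+\frac12$. Choose a common zero $p\in\mathbb C^E$ of the annihilator of $u$ in $\mathbb C[h_e:e\in E]$. Then $\gamma(p)=\lambda$. Call $e$ *rigid* if $p_e\in\frac12+\mathbb Z$, and in that case let $\sigma_e$ be the sign of $p_e$.

We claim that there is $k\in\mathbb Z^E$ with
$$\gamma(k)=\lambda'-\lambda,\qquad\sigma_ek_e\ge\tfrac12-|p_e|\quad\text{for rigid }e.\tag{5.2}$$
The right-hand sides are integral, and the incidence matrix $\gamma$ is totally unimodular. So it suffices to find a real solution.

Consider the cone of $\xi\in\mathbb R^{\mathcal B}$ such that $\gamma_e(\xi)=0$ for nonrigid $e$ and $\sigma_e\gamma_e(\xi)\ge0$ for rigid $e$. On this cone,
$$\lambda(\xi)=\sum_{e\text{ rigid}}|p_e|\,|\gamma_e(\xi)|.$$
By Farkas' lemma, (5.2) has a real solution if and only if, on this cone,
$$\lambda'(\xi)\ge\tfrac12\sum_e|\gamma_e(\xi)|.\tag{5.3}$$
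Both sides are linear on the cone. The cone is pointed because $\mathcal G_L$ is connected, so we need only check its extreme rays.

On an extreme ray, the weights $\gamma_e$ that vanish span a hyperplane. The corresponding edges thus form a spanning subgraph with exactly two components. So the ray is spanned by $\varepsilon1_S$, for a bond $S$ and a sign $\varepsilon$. By (5.1), $\varepsilon\lambda\cdot\alpha(S)$ is a sum of $s_{\alpha(S)}$ elements of $\frac12+\mathbb Z_{\ge0}$. Hence $\varepsilon\alpha(S)\in\Sigma(\lambda)\subset\Sigma(\lambda')$, which gives (5.3). This proves the claim.

Let $z^k$ be the product of the $x_e^{k_e}$ for $k_e\ge0$ and the $\partial_e^{-k_e}$ for $k_e<0$. We have
$$\partial^jx^j=\prod_{i=1}^j(h+i-\tfrac12),\qquad x^j\partial^j=\prod_{i=1}^j(h-i+\tfrac12).$$
So $z^{-k}z^k$ is a polynomial in the $h_e$. It vanishes at $p$ only if $p_e$ and $p_e+k_e$ have opposite signs for some rigid $e$, and (5.2) excludes this. Therefore $z^ku$ is a nonzero element of $M_{\lambda'}$.

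### 5.3. Necessity

Suppose $\varepsilon\alpha\in\Sigma(\lambda)\setminus\Sigma(\lambda')$, where $\alpha\in\Delta^+$ and $\varepsilon=\pm1$. We construct $M$ with $M_\lambda\ne0$ and $M_{\lambda'}=0$.

First take $L=T$ and a set $S$ with $\alpha(S)=\alpha$. Its complement in $\mathcal G_T$ is connected. The set $S$ is also connected, unless $\alpha=k\epsilon_i$ with $k\ge2$ and the vertex $i$ has exactly one loop. In that case take $L=GL_k\times(\text{torus})$ instead, and let $S$ be the block $GL_k$.

In both cases $S$ is a bond. Also $[L,L]=SL_k$, with $k=1$ in the first case, and this group fixes the coordinates of all edges outside the cut.

Choose $p_e$ on the cut edges so that the numbers $\varepsilon\gamma_e(1_S)p_e$ lie in $\frac12+\mathbb Z_{\ge0}$ and sum to $\varepsilon\lambda\cdot\alpha$. Both sides of the cut are connected, so this extends to $p\in\mathbb C^E$ with $\gamma(p)=\lambda$.

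Define a $D(R')$-module $F=\bigotimes_eF_e$ as follows. For a cut edge, take $F_e=\mathbb C[x_e]$ if $p_e>0$ and $F_e=\mathbb C[\partial_e]$ if $p_e<0$. For any other edge, take $F_e=D(\mathbb C)/D(\mathbb C)(h_e-p_e)$.

The product over the cut edges is the Fock module of an $L$-stable Lagrangian subspace. So $\Phi(\mathfrak{sl}_k)$ acts locally finitely on $F$. The character $\lambda$ of $\mathfrak z(\mathfrak l)$ is a weight of $F$. The character $\lambda'$ is not, because $\Phi(\varepsilon1_S)$ has spectrum $\frac12s_\alpha+\mathbb Z_{\ge0}$. Choose an irreducible $SL_k$-submodule $U$ of the $\lambda$-weight space.

There is a module $N_1\in\mathcal C_0(SL_k,\mathfrak{sl}_k)$ that is supported on the nilpotent cone and contains $U^*$. To see this, recall that the stabilizer of a regular nilpotent element is the product of the centre and a unipotent group. By Frobenius reciprocity, $U^*$ occurs in the sections of an equivariant rank one local system on the regular nilpotent orbit. These sections embed in its underived $D$-module direct image $N_1$. The determinant twist is trivial, since the stabilizer acts unipotently on $\mathfrak{sl}_k$.

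The $D(\mathfrak l\oplus R')$-module $\mathbb C[\mathfrak z(\mathfrak l)]\otimes N_1\otimes F$ contains a nonzero vector $u\in1\otimes(U^*\otimes U)^{SL_k}$. This vector is killed by $\mathfrak l_\lambda$. It generates a submodule $N\in\mathcal C_\lambda(L,\mathfrak l\oplus R')$ with $N_{\lambda'}=0$.

The function $\det(\operatorname{ad}x|_{\mathfrak g/\mathfrak l})$ acts injectively on $N$. Indeed, on the ambient module it is the sum of its nonzero restriction to $\mathfrak z(\mathfrak l)$ and a commuting locally nilpotent operator. So $u$ survives restriction to $\mathfrak l^\circ$, and (4.3) gives the required $M$. This proves Theorem B(1). ∎

## 6. Proof of Theorem B(2)–(4)

### 6.1. An algebraic model for coherent modules

Let $M\in\mathcal C_\lambda$ have a $G$-stable good filtration. The finitely generated graded module $\bigoplus_{j\ge0}(\operatorname{gr}M)^{j\theta}$ defines the sheaf on $X^\theta$ obtained by descending $\operatorname{gr}M$ from the semistable locus. Since $G$ acts freely there, $M$ has unstable singular support if and only if $M_{\lambda+j\theta}=0$ for all $j\gg0$.

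For all large $j$ we have $\Sigma(\lambda+j\theta)=\Sigma_\theta(\lambda)$. By part (1), the functors $M\mapsto M_{\lambda+j\theta}$ all have the same kernel for these $j$. Fix one such $j$, and put
$$\lambda^+=\lambda+j\theta,\quad A=A_\lambda,\quad A^+=A_{\lambda^+},\quad B=B_{\lambda^+\lambda},\quad B'=B_{\lambda\lambda^+}.$$
By (F2), $\operatorname{Coh}\mathcal A^\theta_\lambda\simeq A^+$-mod, and $\mathcal A_\lambda^\theta$ corresponds to $B$. In particular $B\neq0$, and
$$\Gamma=\operatorname{Hom}_{A^+}(B,-),\qquad\operatorname{End}_{A^+}(B)=A^{op}.\tag{6.1}$$

### 6.2. Transposition

Let $\iota$ be the anti-involution of $D$ that exchanges each matrix coordinate with its derivative. It sends $\Phi(\xi)$ to $\Phi(\xi^t)$. So it preserves every $\mathfrak g_\lambda$ and exchanges the weight spaces $D^\chi$ and $D^{-\chi}$.

We also have $(D\mathfrak g_\lambda)^\chi=(\mathfrak g_{\lambda+\chi}D)^\chi$. Indeed, if $\sum a_i\otimes\xi_i\in(D\otimes\mathfrak g)^\chi$, then unimodularity of $\mathfrak g$ gives $\sum[\Phi(\xi_i),a_i]=\sum\chi(\xi_i)a_i$.

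Thus $\iota$ induces anti-involutions of $A$ and $A^+$ and exchanges $B$ with $B'$. In particular, if $B$ is a projective left $A^+$-module, then $B'$ is a projective right $A^+$-module.

**Lemma 6.1.** *The $A^+$-module $B$ is projective if and only if $B'B=A$. In that case, multiplication identifies $B'$ with $B^*=\operatorname{Hom}_{A^+}(B,A^+)$.*

*Proof.* If $1=\sum b_i'b_i$, then $b=\sum(bb'_i)b_i$ for all $b\in B$. So $B$ is projective by the dual basis lemma.

Conversely, suppose $B$ is projective. By (F1), $B'\to B^*$ is injective. Let $Y$ be its cokernel. For $\phi\in B^*$ and $b\in B$, the endomorphism $x\mapsto\phi(x)b$ of $B$ is right multiplication by some $a\in A$, by (6.1). Hence $\phi\cdot(bb')=ab'\in B'$ for all $b'\in B'$. So $Y$ is killed by the nonzero two-sided ideal $BB'$.

The smooth locus of $X_0$ is connected and symplectic. A nonzero Poisson ideal therefore has its zero set inside the singular locus, which has codimension at least two. Since $X_0$ is normal, passing to associated graded modules gives
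$$\operatorname{Ext}^i_{A^+}(Y,A^+)=0\qquad(i=0,1).$$
So the dual of $B'\to B^*$ is an isomorphism. Both modules are finitely generated and projective, so $B'=B^*$.

The dual basis lemma now gives $\sum b'_ib_i\in A$ acting as the identity on $B$. By (6.1), this element is $1$. ∎

### 6.3. Conclusion

**Part (2).** By (6.1) and Lemma 6.1, $\Gamma$ is exact if and only if $B'B=A$. By part (1), this means $\Sigma(\lambda)\subset\Sigma_\theta(\lambda)$.

**Part (3).** By Morita theory, $\Gamma$ is an equivalence if and only if $B$ is a projective generator. When $B$ is projective, its trace ideal is $BB'$, by Lemma 6.1. By part (1), this ideal equals $A^+$ if and only if $\Sigma_\theta(\lambda)\subset\Sigma(\lambda)$.

**Part (4).** Choose a generic $\theta$ such that $\theta\cdot\alpha>0$ whenever $\alpha\in\Delta$ and $\operatorname{Re}\lambda\cdot\alpha>0$. Then $\Sigma(\lambda)\subset\Sigma_\theta(\lambda)$. Equality holds exactly when $\lambda$ avoids the listed hyperplanes.

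If equality holds, abelian localization holds, and $A$ has finite global dimension by (F3).

Otherwise $B$ is projective, and $A^+/BB'$ is a nonzero module killed by $\operatorname{RHom}_{A^+}(B,-)$. So derived localization fails for this $\theta$. By (F3), $A$ has infinite global dimension, and derived localization fails for every generic $\theta$. ∎

## 7. Proof of Theorem C

Write $A=A_\lambda$. For a Levi subgroup $L$, put $A_L=C_L\otimes_CA$. By (4.1), this is the quantum Hamiltonian reduction of $D(G\times^L(\mathfrak l^\circ\times R'))$ by $G$. Equivalently, it is the reduction of $D(\mathfrak l^\circ\times R')$ by $L$. In particular, there is a $W$-equivariant isomorphism
$$A_T\cong D(\mathfrak t^\circ)\otimes\mathsf H_\lambda.$$

For a two-sided ideal $I\subset A$, put $I_L=C_L\otimes_CI$. This is a two-sided ideal of $A_L$. To see this, note that each $a\in I$ is killed by some power $\mathfrak d^N$ of the diagonal ideal of $C_L\otimes C_L$. By étaleness, $C_L\otimes C$ surjects onto $(C_L\otimes C_L)/\mathfrak d^N$. So $aC_L\subset C_LI$. By symmetry, $C_LI=IC_L$.

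**Claim.** *If $I\ne A$, then $I_T\ne A_T$.*

Choose $L$ minimal with $I_L\ne A_L$. The $C_L$-module $A_L/I_L$ is supported on the image of $\mathfrak z(\mathfrak l)\cap\mathfrak l^\circ$. Otherwise the centralizer of a semisimple element over its support would be a smaller Levi subgroup with the same property.

Suppose $L$ has a factor $GL_k$ with $k\ge2$. Each vertex has at least two loops, so $\mathfrak l\oplus R'$ has an $L$-summand $\mathfrak{sl}_k\oplus\mathfrak{sl}_k$ whose first term lies in $\mathfrak l$. This gives a unital homomorphism
$$D(\mathfrak{sl}_k^{\oplus2})^{GL_k}\to A_L/I_L.$$
By the support condition, its kernel satisfies the hypothesis of Lemma 3.2. This contradicts part (b) of that lemma. So $L$ is a maximal torus, which proves the claim.

Let $\delta\in C$ be the discriminant. The extension $C[\delta^{-1}]\subset C_T$ is Galois with group $W$. By Galois descent, every $W$-stable ideal $\mathcal I\subset A_T$ equals $(\mathcal I\cap A)_T$.

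Next suppose $I\subset I'$ and $I_T=I'_T$. Then $I'/I$ is $\delta$-torsion on the left and finitely generated on the right. Its left annihilator is therefore a two-sided ideal containing a power of $\delta$. By the claim, this annihilator is $A$, so $I=I'$. Comparing two arbitrary ideals with their sum shows that $I\mapsto I_T$ is injective.

So $I\mapsto I_T$ is an isomorphism onto the lattice of $W$-stable ideals of $A_T$. It respects products because $C_TI=IC_T$. Finally, $D(\mathfrak t^\circ)$ is simple with centre $\mathbb C$. Hence the ideals of $A_T$ are exactly the $D(\mathfrak t^\circ)\otimes J$ with $J$ an ideal of $\mathsf H_\lambda$. ∎

In particular, prime ideals of $A_\lambda$ correspond to $W$-prime ideals of $\mathsf H_\lambda$, hence to $W$-orbits of prime ideals of $\mathsf H_\lambda$.

## 8. Proof of Theorem A

### 8.1. Parts 1–3

For the bouquet quiver, $\mathcal A_c=A_\lambda$ with $\lambda=c+r/2$. We have $\Delta^+=\{1,\dots,n\}$ and $s_k=k(r+2b_k)\ge2$, so (H) holds. Moreover,
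$$k\lambda-\tfrac12s_k=k(c-b_k),\qquad-k\lambda-\tfrac12s_k=-k(c+r+b_k).$$
These are integers exactly when $m$ divides $k$. For such $k$,
$$k\in\Sigma(\lambda)\iff c\ge b_k,\qquad-k\in\Sigma(\lambda)\iff c\le-r-b_k.$$
Since $b_k$ decreases with $k$, parts 1–3 follow from Theorem B.

### 8.2. Part 4

We use the notation of §5.1 with $L=T$. For $p\in\mathbb C^E$ with $\gamma(p)=\lambda$, define rigid edges as in §5.2. Let $\langle p\rangle$ be the set of $p'\in p+\mathbb Z^E$ with $\gamma(p')=\lambda$ that have the same sign as $p$ on every rigid edge. This is the set of weights of a simple weight module over $\mathsf H_\lambda$.

By [MV, §7.3], the prime ideals of $\mathsf H_\lambda$ are exactly the annihilators of these modules. Two annihilators agree if and only if the Zariski closures $\overline{\langle p\rangle}$ agree. So we must classify these closures up to $S_n$. Replacing $p$ by $-p$ changes $\lambda$ to $-\lambda$. We may therefore assume $\operatorname{Re}\lambda\ge0$, and then $\Sigma(\lambda)=K(c)$.

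The graph $\mathcal G_T$ has vertices $1,\dots,n,\infty$. Besides loops, it has $2(\ell-1)$ edges between any two finite vertices and $r$ edges between each finite vertex and $\infty$.

*From $p$ to a chain.* Direct a rigid edge from $a$ to $b$ when $\sigma_e\gamma_e=\epsilon_a-\epsilon_b$. Allow the other edges to be traversed in both directions. Any two vertices are adjacent, so the strongly connected components form a sequence $V_1,\dots,V_{t+1}$. All edges between different components are rigid and directed forwards.

A proper final segment not containing $\infty$ would give a negative element of $\Sigma(\lambda)$, by (5.1). So $\infty\in V_{t+1}$. Again by (5.1), the sets $S_j=V_1\cup\dots\cup V_j$ form a possibly empty chain
$$S_1\subsetneq\dots\subsetneq S_t\subset\{1,\dots,n\},\qquad|S_j|\in K(c).\tag{8.1}$$

*The chain and the closure determine each other.* Let $\Omega$ be the set of $p'\in\gamma^{-1}(\lambda)$ with $\sigma_ep'_e\in\frac12+\mathbb Z_{\ge0}$ on all edges between components. It depends only on the chain. The cut equations leave finitely many choices for those coordinates. So $\Omega$ is a finite union of translates of the sum of the cycle spaces of the components.

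Each translate meets $\langle p\rangle$. Indeed, after changing the coordinates between components, we can restore the vertex equations by adding nonnegative integer flows along directed paths inside the components. Directed closed walks span the cycle space of a strongly connected graph. Adding their nonnegative integer combinations gives a Zariski dense subset of the translate. Hence $\overline{\langle p\rangle}=\Omega$.

Conversely, every rigid edge inside a component lies on a cycle. So the edges between components are exactly those whose coordinates take only values in $\frac12+\mathbb Z$ on $\Omega$. Their signs recover the chain.

*Which chains occur.* Given a chain (8.1), put flow $\frac12$ forwards along every edge between its blocks $V_j$. For each $j\le t$, add the nonnegative integer $|S_j|\lambda-\frac12s_{|S_j|}$ on one edge from $V_j$ to $V_{j+1}$. The blocks are connected, so this extends to a solution of $\gamma(p)=\lambda$.

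Now add a very general element of the cycle spaces of the blocks. This makes every edge inside a block nonrigid, unless it is a bridge of that block. A bridge occurs only when $r=1$ and $V_{t+1}=\{a,\infty\}$, that is, when $r=1$ and $|S_t|=n-1$.

In that case an even number of edges join $a$ to other blocks. The vertex equation at $a$ shows that the bridge is rigid if and only if $c\in\mathbb Z$, whatever the choice of $p$. A rigid bridge prevents strong connectivity. So a chain fails to occur exactly when $r=1$, $c\in\mathbb Z$ and $|S_t|=n-1$.

The $S_n$-orbit of a chain is determined by the set $\{|S_1|,\dots,|S_t|\}\subset K(c)$. This gives the stated bijection.

The algebra is a domain, so it is simple if and only if it has exactly one prime ideal. If $c\in\mathbb Z$ and $K(c)\ne\varnothing$, then $n\in K(c)$, and the subset $\{n\}$ is never omitted. So simplicity is equivalent to $K(c)=\varnothing$. ∎

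### 8.3. The traceless version

Replacing $\mathfrak{gl}_n^{\oplus\ell}$ by $\mathfrak{sl}_n^{\oplus\ell}$ removes a tensor factor $D(\mathbb C^\ell)$ from the algebras and the translation bimodules. This changes neither the lattice of ideals nor condition (2.1). Section 6 applies verbatim. So Theorem A also holds for the algebras $\overline{\mathcal A}_c$ of [T].

## References

- [BK] G. Bellamy, T. Kuwabara, *On deformation quantizations of hypertoric varieties*, Pacific J. Math. 260 (2012).
- [BL] R. Bezrukavnikov, I. Losev, *Etingof's conjecture for quantized quiver varieties*, Invent. Math. 223 (2021); arXiv:1309.1716.
- [BPW] T. Braden, N. Proudfoot, B. Webster, *Quantizations of conical symplectic resolutions I*, Astérisque 384 (2016); arXiv:1208.3863.
- [CB1] W. Crawley-Boevey, *Geometry of the moment map for representations of quivers*, Compositio Math. 126 (2001).
- [CB2] W. Crawley-Boevey, *Normality of Marsden–Weinstein reductions for representations of quivers*, Math. Ann. 325 (2003).
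- [CEE] D. Calaque, B. Enriquez, P. Etingof, *Universal KZB equations I: the elliptic case*, arXiv:math/0702670.
- [EKLS] P. Etingof, V. Krylov, I. Losev, J. Simental, *Representations with minimal support for quantized Gieseker varieties*, arXiv:2002.06741.
- [GS] I. Gordon, J. T. Stafford, *Rational Cherednik algebras and Hilbert schemes*, Adv. Math. 198 (2005).
- [KR] M. Kashiwara, R. Rouquier, *Microlocalization of rational Cherednik algebras*, Duke Math. J. 144 (2008).
- [L1] I. Losev, *Representation theory of quantized Gieseker varieties, I*, arXiv:1611.08470; see also arXiv:1405.4998.
- [L2] I. Losev, *Localization theorems for quantized symplectic resolutions*, arXiv:2103.11193.
- [MN1] K. McGerty, T. Nevins, *Derived equivalence for quantum symplectic resolutions*, Selecta Math. 20 (2014); arXiv:1108.6267.
- [MN2] K. McGerty, T. Nevins, *Compatibility of t-structures for quantum symplectic resolutions*, Duke Math. J. 165 (2016).
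- [MV] I. Musson, M. Van den Bergh, *Invariants under tori of rings of differential operators and related topics*, Mem. Amer. Math. Soc. 136 (1998), no. 650.
- [T] B. Tsvelikhovskiy, *On categories $\mathcal O$ of quiver varieties overlying the bouquet graphs*, arXiv:1911.08463.
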